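\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\M}{{\cal M}}
\newcommand{\G}{{\cal G}}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\Large\bf Electro-Gravitational Amplitudes from QED\\[2pt]
at Arbitrary Masses and Photon Number}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

We study the tree amplitudes for $\ell^+\ell^-\to N\gamma+\G$ with arbitrary
lepton and graviton masses. They are known to be proportional to QED
amplitudes if the graviton is massless and all photons are parallel. We go
beyond both conditions. For parallel photons, a graviton mass adds only
explicit multiples of the photon exchange diagrams. For photons moving in two
arbitrary directions, which covers all of $\ell^+\ell^-\to\gamma\gamma\G$,
every amplitude is an explicit linear combination of QED matrix elements of
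the vector, axial and scalar currents. For three directions the same holds for
three of the five states of a massive graviton. For $N=1$ we obtain all forty
polarized amplitudes and the total cross section in closed form.

\begin{flushright}
\parbox{241pt}{{\it ``Eliminate all other factors, and the one which remains
must be the truth.''}\\ A.~Conan Doyle, ``The Sign of Four''}
\end{flushright}

\section{Introduction}

This paper asks how much of a graviton emission amplitude is already contained
in electrodynamics, and how the answer depends on the lepton mass $m$ and the
graviton mass $M$. Both masses matter in theories with large extra dimensions
\cite{ADD}, where a tower of massive Kaluza--Klein gravitons couples to the
energy-momentum tensor of ordinary matter.

Tikhonin \cite{T} examined the four diagrams of $\ell^+\ell^-\to\gamma\G$. He
found that for $m=M=0$ the photon exchange diagram alone gives the whole cross
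section, and that a lepton mass spoils this. He treated the case $m,M\neq0$
numerically and left its analytic description open. The cross section for
$m=0$ is given in \cite{GRW}. With both masses kept, the squared matrix element
was later computed and integrated numerically in \cite{CMV}. The helicity
amplitudes were evaluated by computer algebra in \cite{GSW}, where their
small-mass and high-energy limits were analysed.

More is known about the structure of the amplitude when $M=0$. It is then a
kinematical factor times the QED Compton amplitude \cite{CSS,BHPV}, by the
mechanism of \cite{GHL}. This factorization is not expected to hold for two or
more photons \cite{ABCDS}. The strongest extension known to us is due to
Audagnotto, Keitel and Di~Piazza \cite{AKD}. They proved it for a massless
graviton emitted in one plane wave of any intensity, that is, for any number of
parallel photons; see also the earlier works \cite{GG,NR}. For massive
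gravitons, factorized examples of exchange between massless particles were
found in \cite{BDW}. The massive double copy of \cite{JJP} calls for the
squared masses in the three channels to add up to those of the external
particles. Our process violates this condition by $M^2$.

Our main result is Eq.~(\ref{main}). Its special case (\ref{one}) extends the
factorization of \cite{CSS,AKD} to every graviton mass and all five
polarizations. Its special case (\ref{two}) reduces the amplitude to QED for
two photon directions; to our knowledge this is new even for $M=0$ and $N=2$.
In Section~4 we apply the result to the problem left open in \cite{T}.
Throughout we work at tree level, with one lepton line and to first order in
the gravitational coupling.

\section{Preliminaries}

We use the signature $(+,-,-,-)$ and $D_\mu=\partial_\mu+ieA_\mu$. The graviton
couples as $-\kappa\,\G^{\mu\nu}T_{\mu\nu}$, where $\kappa^2=8\pi G_N$ and
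\begin{equation}
T_{\mu\nu}=\tfrac{i}{2}\,\bar\psi\gamma_{(\mu}\overleftrightarrow{D}_{\nu)}\psi
-F_{\mu\lambda}F_\nu{}^{\lambda}+\eta_{\mu\nu}(\dots).
\end{equation}
Consider the process
\[
\ell^-(p_1)+\ell^+(p_2)\to\gamma(k_1)+\dots+\gamma(k_N)+\G(q),\qquad q^2=M^2 .
\]
The complex conjugates of the photon and graviton polarizations are $a_j^\mu$
and $\epsilon^{\mu\nu}$. The latter is symmetric, traceless and orthogonal to
$q$, so the $\eta_{\mu\nu}$ term never contributes. We assume that $qk_j\ne0$
and that no propagator is on its pole. Sections 2 and 3 are algebraic and hold
in the crossed channels as well. Put
\begin{equation}
\bar p=\frac{p_1-p_2}{2},\quad n_j=\frac{k_j}{qk_j},\quad P_j=q+k_j,\quad
f_j^{\mu\nu}=k_j^\mu a_j^\nu-a_j^\mu k_j^\nu ,
\end{equation}
and write $(f_jX)_\mu=f_{j\mu\nu}X^\nu$. Parallel photons have the same $n_j$.

\subsection{The diagrams}

It is convenient to generate the diagrams from classical solutions, as in
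\cite{RS}. Take $A=\sum_j\tau_ja_je^{ik_jx}$ with commuting parameters obeying
$\tau_j^2=0$. For a subset $I$ of the photons let $\tau_I=\prod_{j\in I}\tau_j$
and $k_I=\sum_{j\in I}k_j$. The Dirac equations
\begin{equation}
i\slashed D\psi=m\psi,\qquad i(D_\lambda\bar\chi)\gamma^\lambda=-m\bar\chi
\label{dirac}
\end{equation}
are solved by the finite sums $\psi=\sum_I\tau_I\psi_Ie^{-i(p_1-k_I)x}$ and
$\bar\chi=\sum_I\tau_I\bar\chi_Ie^{-i(p_2-k_I)x}$. Here
$\psi_\emptyset=u(p_1)$, $\bar\chi_\emptyset=\bar v(p_2)$, and
\[
(\slashed p_1-\slashed k_I-m)\psi_I=e\sum_{j\in I}\slashed a_j\psi_{I\setminus j},
\qquad
\bar\chi_I(\slashed k_I-\slashed p_2-m)=e\sum_{j\in I}\bar\chi_{I\setminus j}\slashed a_j .
\]
With $I^c$ the complement of $I$, define
\begin{equation}
S=\sum_I\bar\chi_{I^c}\psi_I,\qquad
J_\mu=\sum_I\bar\chi_{I^c}\gamma_\mu\psi_I,\qquad
B_{\mu\nu\lambda}=\sum_I\bar\chi_{I^c}\gamma_{\mu\nu\lambda}\psi_I ,
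\label{qed}
\end{equation}
where $\gamma_{\mu\nu}$ and $\gamma_{\mu\nu\lambda}$ denote antisymmetrized
products of unit weight. Let $J_j$ be the current $J$ with photon $j$ deleted;
it carries momentum $P_j$.

We call $S$, $J$, $B$ and $J_j$ the {\bf QED amplitudes}. They describe the
emission from the lepton line of the photons and one neutral scalar, vector or
axial boson ($B$ is dual to the axial current). In each of them all orderings
of the vertices have the same weight. This is not true of
\begin{equation}
O_{j\mu}=\sum_{I\not\ni j}\bar\chi_{I^c}\gamma_\mu\psi_I
-\sum_{I\ni j}\bar\chi_{I^c}\gamma_\mu\psi_I ,
\end{equation}
which records on which side of the current photon $j$ is emitted.

In the terminology of \cite{T}, the {\bf Compton-like} and {\bf contact}
diagrams add up to $-\kappa\epsilon^{\mu\nu}\Theta_{\mu\nu}$. Here
$\Theta_{\mu\nu}$ is the coefficient of $\tau_1\cdots\tau_Ne^{-iqx}$ in
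\[
\Theta_{\mu\nu}(x)=\tfrac i2\bigl[\bar\chi\gamma_\mu D_\nu\psi
-(D_\nu\bar\chi)\gamma_\mu\psi\bigr].
\]
The derivatives give the factor $\bar p+\frac12(k_{I^c}-k_I)$, so that
\begin{equation}
\Theta_{\mu\nu}=J_\mu\bar p_\nu+\tfrac12\sum_jO_{j\mu}k_{j\nu}
-e\sum_jJ_{j\mu}a_{j\nu}.
\label{theta}
\end{equation}
Our task is to eliminate the $O_j$.

In the {\bf photon exchange} diagrams the graviton is attached to photon $j$,
whose field strength is $if_j$. The current $J_j$ produces the field strength
$ie(P_{j\nu}J_{j\lambda}-P_{j\lambda}J_{j\nu})/P_j^2$. Insert both into the
vertex $\kappa\epsilon^{\mu\nu}F_{\mu\lambda}F_\nu{}^\lambda$, and use
$f_jk_j=0$ and $\epsilon^{\mu\nu}q_\nu=0$. This gives
\begin{equation}
\M_{C,j}=-\kappa\,\frac{2qk_j}{P_j^2}\,\epsilon^{\mu\nu}Z_{j\mu\nu},\qquad
Z_{j\mu\nu}=\frac{e}{qk_j}\bigl[(f_jJ_j)_\mu k_{j\nu}-J_{j\mu}(f_jq)_\nu\bigr].
\label{exch}
\end{equation}
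That these diagrams are QED amplitudes with a modified polarization vector was
noted for scalar QED in \cite{ABCDS}. The full amplitude is
\begin{equation}
\M=-\kappa\,\epsilon^{\mu\nu}\Theta_{\mu\nu}+\sum_j\M_{C,j}.
\label{full}
\end{equation}

\subsection{Three consequences of the Dirac equation}

We need three standard identities: the trace relation, the Belinfante relation
and the Lorentz force law. In our notation they read
\begin{align}
\Theta^\mu{}_\mu&=mS,\label{id1}\\
\Theta_{\mu\nu}-\Theta_{\nu\mu}&=-\tfrac12B_{\mu\nu\lambda}q^\lambda,\label{id2}\\
\Theta_{\mu\nu}q^\nu&=-e\sum_j(f_jJ_j)_\mu .\label{id3}
\end{align}
The first is immediate from (\ref{dirac}). For the second, use
\[
\gamma_{\mu\nu}\gamma_\lambda=\gamma_{\mu\nu\lambda}
+\gamma_\mu\eta_{\nu\lambda}-\gamma_\nu\eta_{\mu\lambda},\qquad
\gamma_\lambda\gamma_{\mu\nu}=\gamma_{\mu\nu\lambda}
-\gamma_\mu\eta_{\nu\lambda}+\gamma_\nu\eta_{\mu\lambda}.
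\]
Together with (\ref{dirac}) these give
\[
0=i\bar\chi\gamma_{\mu\nu}\slashed D\psi
+i(D^\lambda\bar\chi)\gamma_\lambda\gamma_{\mu\nu}\psi
=i\partial^\lambda(\bar\chi\gamma_{\mu\nu\lambda}\psi)
+2\bigl[\Theta_{\mu\nu}(x)-\Theta_{\nu\mu}(x)\bigr].
\]
For the third, (\ref{dirac}) and $[D_\mu,D_\nu]\psi=ieF_{\mu\nu}\psi$ give
$\partial^\nu\Theta_{\nu\mu}(x)=eF_{\mu\nu}\bar\chi\gamma^\nu\psi$. By the
previous line the antisymmetric part of $\Theta(x)$ has no divergence, so the
two indices may be exchanged. It remains to put $i\partial\to q$. The force
law is also the key step in \cite{AKD}. It is the other two identities that
will let us go beyond parallel photons.

\section{Annihilation into a graviton and $N$ photons}

\subsection{Arbitrary photon directions}

Define
\[
R_j=\tfrac12(qk_j)\,O_j-e(qa_j)\,J_j+e\,f_jJ_j .
\]
Since $f_jq=(qa_j)k_j-(qk_j)a_j$, we have
$R_{j\mu}n_{j\nu}-Z_{j\mu\nu}=\frac12O_{j\mu}k_{j\nu}-eJ_{j\mu}a_{j\nu}$.
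Hence (\ref{theta}) becomes
\[
\Theta_{\mu\nu}=J_\mu\bar p_\nu+\sum_j\bigl(R_{j\mu}n_{j\nu}-Z_{j\mu\nu}\bigr).
\]
Contracting (\ref{theta}) with $q^\nu$ and comparing with (\ref{id3}) gives
\begin{equation}
\sum_jR_j=-(q\bar p)\,J .
\label{sum}
\end{equation}
Therefore $\Theta=L+V$, where
\begin{equation}
L_{\mu\nu}=J_\mu\hat p_\nu-\sum_jZ_{j\mu\nu},\qquad
V_{\mu\nu}=\sum_jR_{j\mu}(n_j-n_1)_\nu,\qquad
\hat p=\bar p-(q\bar p)\,n_1 .
\label{LV}
\end{equation}
The tensor $L$ contains QED amplitudes only.

By (\ref{exch}), the term $Z_j$ contributes $-(P_j^2/2qk_j)\M_{C,j}$ to
(\ref{full}). Since $P_j^2=2qk_j+M^2$, it cancels the photon exchange diagrams
up to a multiple of $M^2$. For all $N$, $m$, $M$ and all polarizations we
obtain
\begin{equation}
\M=\M_0-\kappa\,\epsilon^{\mu\nu}V_{\mu\nu},\qquad
\M_0\equiv-\kappa\,\epsilon^{\mu\nu}J_\mu\hat p_\nu
-\sum_j\frac{M^2}{2qk_j}\,\M_{C,j}.
\label{gen}
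\end{equation}
For $M=0$ this is the abelian analogue of the known expansions of one-graviton
amplitudes in ordered gauge-theory amplitudes \cite{ST,PW}, and (\ref{sum})
plays the role of a relation of the kind found in \cite{BCJ}. The ordered
quantities $O_j$ are still present in $V$. We now remove them.

\medskip\noindent{\bf Reduction formula.} {\it Let $E$ be the span of the
differences $n_j-n_1$. Suppose that the metric is nondegenerate on $E$, and let
$\Pi$ be the orthogonal projector on $E$. If the graviton polarization
satisfies $\Pi\epsilon\Pi=c\,\Pi$ for some number $c$, then
\begin{equation}
\boxed{\;\M=\M_0+\kappa\,\epsilon^{\mu\nu}(\Omega\Pi)_{\mu\nu}
+\kappa\,c\,(\tr L-mS)\;}
\label{main}
\end{equation}
where
$\Omega_{\mu\nu}=L_{\mu\nu}-L_{\nu\mu}+\frac12B_{\mu\nu\lambda}q^\lambda$.
The right-hand side is linear in the QED amplitudes, with coefficients
independent of the lepton spins.}

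\medskip\noindent{\it Proof.} By (\ref{LV}), $V=V\Pi$, and so $V^T=\Pi V^T$.
Since $V=\Theta-L$, the identities (\ref{id1}) and (\ref{id2}) say that
\[
\tr V=mS-\tr L,\qquad V=V^T-\Omega .
\]
Multiplying the second equation by $\Pi$ from the right gives
$V=\Pi V^T\Pi-\Omega\Pi$. Now contract with $\epsilon$. By the hypothesis, the
first term gives $c\tr(\Pi V^T)=c\tr V$. Thus
\[
\epsilon^{\mu\nu}V_{\mu\nu}=c\,(mS-\tr L)-\epsilon^{\mu\nu}(\Omega\Pi)_{\mu\nu},
\]
and (\ref{gen}) turns into (\ref{main}). \hfill$\square$

\medskip
As $qn_j=1$, the space $E$ is orthogonal to $q$. For $M>0$ it is therefore
spacelike, and nondegeneracy is automatic. The condition on $\epsilon$ involves
only the directions of the photons, not their number, energies or helicities.
We go through the cases in turn.

\subsection{One photon direction}

Here $E=0$, and every polarization is allowed:
\begin{equation}
\M=-\kappa\,\epsilon^{\mu\nu}J_\mu\hat p_\nu
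-\sum_j\frac{M^2}{2qk_j}\,\M_{C,j}.
\label{one}
\end{equation}
At $M=0$ this is the result of \cite{CSS} for $N=1$ and, order by order in the
wave amplitude, that of \cite{AKD}. At $M\ne0$ the real photon of those
results becomes a virtual photon of mass $M$, and the only correction is the
second term. In particular,
\begin{equation}
\M(\ell^+\ell^-\to\gamma\G)=-\kappa\,\epsilon^{\mu\nu}J_\mu\hat p_\nu
-\frac{M^2}{s-M^2}\,\M_C,\qquad s=(p_1+p_2)^2 .
\label{four}
\end{equation}

\subsection{Two photon directions}

Let every $n_j$ be equal to $n_1$ or to a second null vector $n'$. Then $E$ is
spanned by
\[
b=\frac{n'-n_1}{\sqrt{2\,n_1n'}},\qquad b^2=-1,
\]
so it is nondegenerate for $M=0$ too. We have $\Pi_{\mu\nu}=-b_\mu b_\nu$. On a
line every tensor is a multiple of the metric. Hence the hypothesis holds for
{\it every} polarization, with $c=-\epsilon^{\mu\nu}b_\mu b_\nu$, and
\begin{equation}
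\M=\M_0-\kappa\,\epsilon^{\mu\nu}b_\nu
\bigl[\Omega_{\mu\lambda}b^\lambda+b_\mu(\tr L-mS)\bigr].
\label{two}
\end{equation}
This covers $\ell^+\ell^-\to\gamma\gamma\G$, $\gamma\gamma\to\ell^+\ell^-\G$
and $\ell\gamma\to\ell\gamma\G$ in general kinematics. It also covers any
number of photons exchanged with two crossing plane waves.

Up to a constant, $mS$ is the amplitude for emitting a Higgs boson of mass $M$
from the lepton line. The resemblance between gravitons and Higgs bosons
suggested in \cite{T} thus takes an exact form.

For $M=0$ and $\epsilon^{\mu\nu}=\epsilon^\mu\epsilon^\nu$ the formula
simplifies. The vectors $\epsilon$, $b$, $q$ lie in the null hyperplane
orthogonal to $q$, so the dual of their exterior product is parallel to $q$.
The term $B_{\mu\nu\lambda}\epsilon^\mu b^\nu q^\lambda$ is then a multiple of
the divergence of the axial current, which is proportional to $m$. If also
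$m=0$, only vector currents remain in (\ref{two}).

\subsection{Three photon directions, massive graviton}

In the graviton rest frame $n_j=(1,{\bf n}_j)/M$ with unit vectors
${\bf n}_j$. Three distinct unit vectors always lie on a circle, and $E$ is
parallel to the plane of that circle. Quantize the graviton spin along the
normal to this plane. The states with projection $\pm1$ have
$\Pi\epsilon\Pi=0$. The state with projection $0$ has spatial part
${\rm diag}(-1,-1,2)/\sqrt6$, so that $c=1/\sqrt6$.

Thus (\ref{main}) gives three of the five amplitudes of
$\ell^+\ell^-\to\gamma\gamma\gamma\G$. It does the same for any number of
photons whose directions lie on one circle. For the projections $\pm2$ we have
only (\ref{gen}).

\section{Annihilation into a graviton and one photon}

\subsection{Both masses kept: the amplitudes}

We evaluate (\ref{four}) in the centre of mass frame, in units $\sqrt s=2$. Let
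\[
r=\frac{M}{\sqrt s},\quad y=r^2,\quad \omega=1-y,\quad
\delta=\frac{4m^2}{s}=1-\beta^2 .
\]
The momenta are $k=\omega(1,0,0,-1)$, $q=(1+y,0,0,\omega)$ and
$p_{1,2}=(1,\pm{\bf p})$, where
\[
{\bf p}=(\rho,0,z)=\beta(\sin\vartheta,0,\cos\vartheta),\qquad
d\equiv1-z^2=\rho^2+\delta .
\]
Take a photon of helicity $+1$, so that $a=(0,1,i,0)/\sqrt2$. Parity gives the
other helicity. For the graviton take
$\epsilon^{\mu\nu}=\epsilon^\mu\epsilon^\nu$, with the null vector
\[
\epsilon=\frac1{\sqrt2}\Bigl(\frac{\omega}{r}\,\xi\zeta,\;\xi^2-\zeta^2,\;
-i(\xi^2+\zeta^2),\;\frac{1+y}{r}\,\xi\zeta\Bigr).
\]
The coefficient of $\xi^{2+h}\zeta^{2-h}$ in $\epsilon^\mu\epsilon^\nu$ is
$\binom{4}{2+h}^{1/2}$ times the normalized tensor for helicity $h$.

Let $U^\mu=\bar v\gamma^\mu u$, $U_5^\mu=\bar v\gamma^\mu\gamma_5u$ and
$U_\pm=U_x\pm iU_y$. In terms of matrix elements between two-component spinors,
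\begin{equation}
U^0=0,\quad
{\bf U}=2\langle\boldsymbol\sigma_\perp+\sqrt\delta\,\boldsymbol\sigma_\parallel\rangle,
\quad U_5^0=2\sqrt\delta\,\langle1\rangle,\quad
{\bf U}_5=i\,{\bf p}\times{\bf U},
\label{bil}
\end{equation}
where $\perp$ and $\parallel$ refer to ${\bf p}$. For our photon helicity
\[
\slashed\epsilon\slashed k\slashed a=\epsilon^\mu f_{\mu\nu}\gamma^\nu(1-\gamma_5),
\qquad
\slashed a\slashed k\slashed\epsilon=\epsilon^\mu f_{\mu\nu}\gamma^\nu(1+\gamma_5).
\]
Also $kp_{1,2}=\omega(1\pm z)$ and $ap_{1,2}=\mp\rho/\sqrt2$. Therefore
\begin{align*}
\epsilon J&=-e\,\bar v\Bigl[\slashed\epsilon\,\frac{2ap_1-\slashed k\slashed a}{2kp_1}
+\frac{\slashed a\slashed k-2ap_2}{2kp_2}\,\slashed\epsilon\Bigr]u\\
&=-\frac{e}{\omega d}\bigl[-\sqrt2\rho\,(\epsilon U)+\epsilon f(zU+U_5)\bigr].
\end{align*}
For any vector $Y$ one has
$\epsilon fY=\omega[\xi^2(Y^0+Y_z)-\xi\zeta Y_+/r]$. Using this, (\ref{bil})
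and $\hat p=\bar p+zk/2$, we find
\begin{align}
\epsilon J&=-\frac{e}{\omega d}\bigl[\xi^2(\rho U_-+\omega W)
+2r\rho\,\xi\zeta\,U_z-\rho\,\zeta^2U_+\bigr],\nonumber\\
\epsilon\hat p&=-\frac1{\sqrt2}\bigl[\rho\,\xi^2+2rz\,\xi\zeta-\rho\,\zeta^2\bigr],
\label{pieces}\\
-\frac{y}{\omega}\M_C&=\frac{\kappa e}{\sqrt2}\,\xi^2
\bigl[y\,\xi^2U_-+2r\,\xi\zeta\,U_z-\zeta^2U_+\bigr],\nonumber
\end{align}
where $W=zU_z+i\rho U_y+U_5^0$ and $y/\omega=M^2/(s-M^2)$.

The singlet state of the pair has $\langle1\rangle=\sqrt2$ and
$\langle\boldsymbol\sigma\rangle=0$. A triplet state has $\langle1\rangle=0$
and $\langle\boldsymbol\sigma\rangle=\sqrt2\,{\bf e}$, with ${\bf e}$ a unit
vector. Put ${\bf e}_p=(\sin\vartheta,0,\cos\vartheta)$ and
${\bf e}_\vartheta=(\cos\vartheta,0,-\sin\vartheta)$. We use the orthonormal
triplet states $t_1,t_2,t_3$ with
\[
{\bf e}=-i{\bf e}_y,\qquad
\frac{\sqrt\delta\cos\vartheta\,{\bf e}_\vartheta+\sin\vartheta\,{\bf e}_p}{\sqrt d},
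\qquad
\frac{\sqrt\delta\cos\vartheta\,{\bf e}_p-\sin\vartheta\,{\bf e}_\vartheta}{\sqrt d}.
\]
For them ${\bf U}/(2\sqrt2)$ equals $(0,-i,0)$, $(\sqrt{\delta/d},0,0)$ and
$(-\rho z,0,d)/\sqrt d$ respectively. Inserting (\ref{pieces}) into
(\ref{four}) and collecting powers of $\xi$ and $\zeta$ gives
\begin{equation}
\M^{(h)}=-\frac{\kappa e\sqrt s}{\omega d}\binom{4}{2+h}^{-1/2}c_h .
\label{hel}
\end{equation}
Each $c_h$ is the entry in the following table times the factor at the head of
its column. We abbreviate $X=yd-\delta$.
\[
\begin{array}{c|cccc}
 &\text{singlet}&t_1&t_2&t_3\\
\text{factor}&\omega\sqrt\delta&1&\sqrt{\delta/d}&1/\sqrt d\\ \hline
h=-2&0&\rho^2&\rho^2&-\rho^3z\\
h=-1&0&-2r\rho z&-2r\rho z&-2r\rho^2(1-2z^2)\\
h=0&-\rho&\omega\delta&\omega d-2\rho^2&2\rho z(3yd-\delta)\\
h=+1&2rz&-2ry\rho z&2r\rho z&2rX(1-2z^2)\\
h=+2&\rho&-yX&\rho^2-\omega yd&\rho z(\omega yd-X)
\end{array}
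\]
With their parity images these are all forty amplitudes. No inverse power of
$M$ occurs, in agreement with \cite{GSW}.

For $m,M\neq0$ the second term of (\ref{four}) cannot be absorbed into a
different spin-independent factor in front of $\epsilon J$. Indeed, the singlet
has $\M_C=0$ and $\epsilon J\ne0$, which forces that factor to be
$-\kappa\,\epsilon\hat p$. The triplet states have $\M_C\ne0$.

\subsection{Both masses kept: the cross sections}

Let $\Sigma_h=\binom{4}{2+h}^{-1}\sum|c_h|^2$, summed over the four lepton
states. Substituting $\rho^2=d-\delta$ and $z^2=1-d$ in the table gives
\begin{align*}
\Sigma_{-2}={}&-d^3+(2+3\delta)d^2-(4\delta+3\delta^2)d+2\delta^2+\delta^3,\\
\Sigma_{-1}={}&y\bigl[4d^3-(5+8\delta)d^2+(2+8\delta+4\delta^2)d
-2\delta-3\delta^2\bigr],\\
\Sigma_{0}={}&-6y^2d^3+\bigl[6y^2+(4y+6y^2)\delta\bigr]d^2\\
&+\bigl[(\tfrac13-4y-\tfrac{17}3y^2)\delta-(\tfrac23+4y)\delta^2\bigr]d
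+\tfrac{10}3y\delta^2+\tfrac23\delta^3,\\
\Sigma_{+1}={}&y\bigl[4y^2d^3-(5y^2+8y\delta)d^2
+(2y^2+10y\delta-2\delta+4\delta^2)d+(2-4y)\delta-3\delta^2\bigr],\\
\Sigma_{+2}={}&-y^4d^3+\bigl[2y^4+(2y^2+y^4)\delta\bigr]d^2\\
&+\bigl[(2-4y+2y^2-4y^3)\delta-(1+2y^2)\delta^2\bigr]d
+(4y-2)\delta^2+\delta^3 .
\end{align*}
The flux, the phase space and the spin average supply the factor
$\omega/(128\pi s\beta)$. The photon helicities supply a factor $2$. Hence
\begin{equation}
\frac{{\rm d}\sigma}{{\rm d}\cos\vartheta}
=\frac{\pi\alpha G_N}{2\beta\omega}\,\frac{\sum_h\Sigma_h}{d^2}
=\frac{\pi\alpha G_N}{2\beta\omega}
\Bigl[-\omega^4d+\omega^2Q_2+\frac{Q_1}{d}+\frac{Q_0}{d^2}\Bigr],
\label{dsig}
\end{equation}
where $d=1-\beta^2\cos^2\vartheta$ and
\begin{align*}
Q_2&=2-y+2y^2+(3+2y+y^2)\,\delta,\\
Q_1&=2y(1+y^2)-\tfrac13(5+6y-19y^2+12y^3)\,\delta
-\tfrac23(7-6y+3y^2)\,\delta^2,\\
Q_0&=-\tfrac43\,\delta\,(y-\delta)(3y+2\delta).
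\end{align*}
Put $\Lambda=\beta^{-1}\ln\frac{1+\beta}{1-\beta}$. The integrals of $d$, $1/d$
and $1/d^2$ over $\cos\vartheta$ are $\frac23(2+\delta)$, $\Lambda$ and
$1/\delta+\Lambda/2$. The total cross section is therefore
\begin{equation}
\sigma=\frac{\pi\alpha G_N}{2\beta\omega}\Bigl[2\omega^2Q_2
-\tfrac23\omega^4(2+\delta)+\frac{Q_0}{\delta}
+\Bigl(Q_1+\frac{Q_0}2\Bigr)\Lambda\Bigr].
\label{tot}
\end{equation}
These are the expressions asked for in \cite{T}.

We claim no priority for the unpolarized square, which was also computed in
\cite{CMV,GSW}, and we can use it as a check. With $w=\sin^2\vartheta$, its
expansion to first order in $y$ and $\delta$ is
\[
\sum|\M|^2=2\kappa^2e^2s\Bigl[2-w+y\Bigl(2w-1+\frac2w\Bigr)
+\delta\Bigl(w+2-\frac5{3w}\Bigr)+\dots\Bigr].
\]
This agrees with the high-energy expansion in \cite{GSW}, whose coupling
$\kappa$ is twice ours.

In the soft photon limit $y\to1$ one finds
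$\sum_h\Sigma_h\to4\beta^2(1+\frac23\delta)\rho^2$, so that
\begin{equation}
\sigma\simeq\frac{2\pi\alpha G_N\,\beta}{1-M^2/s}
\Bigl(1+\frac23\delta\Bigr)\Bigl[\frac{1+\beta^2}{2}\Lambda-1\Bigr].
\end{equation}
This is the divergence seen numerically in \cite{T}. By (\ref{pieces}) it comes
entirely from the infrared pole of the QED factor $\epsilon J$.

\subsection{Massless graviton}

Only $h=\pm2$ is present. At $y=0$ we have
\[
\Sigma_{-2}=\rho^4(2-\rho^2),\qquad \Sigma_{+2}=\rho^2\delta(2-\delta),
\]
whose sum reproduces Eq.~(7) of \cite{T}. By (\ref{pieces}) the photon exchange
diagram is $\M_C=-\kappa e\,\xi^4U_-/\sqrt2$. Taken alone, it would give
$\Sigma^{(C)}=d^2(2-\rho^2)$. Thus
\begin{equation}
\Sigma_{-2}=\Bigl(\frac{\beta^2\sin^2\vartheta}{1-\beta^2\cos^2\vartheta}\Bigr)^2
\Sigma^{(C)} .
\end{equation}
At $m=0$ the prefactor is $1$ and $\Sigma_{+2}$ vanishes. This is the
coincidence found in \cite{T}. A lepton mass spoils it in two ways: it lowers
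the prefactor, and it opens the channel $h=+2$.

In the transverse gauge used here the coincidence does not extend to
amplitudes. The photon exchange diagram feeds only $h=+2$, while the full
amplitude at $m=0$ has only $h=-2$.

\subsection{Massless lepton, and the limit of a light graviton}

At $\delta=0$, Eq.~(\ref{dsig}) becomes
\begin{equation}
\frac{{\rm d}\sigma}{{\rm d}\cos\vartheta}=\frac{\pi\alpha G_N}{2}\,
\frac{(y+\omega^2\sin^2\vartheta)(2+2y^2-\omega^2\sin^2\vartheta)}
{\omega\sin^2\vartheta},
\end{equation}
which is the result of \cite{GRW}. It agrees with Eq.~(9) of \cite{T} once the
term $1-y^5$ there is replaced by $(1-y^2)(1+y^3)$.

The limit $M\to0$ of this expression is smooth, as noted in \cite{T}. That
property is special to $m=0$. For $m\ne0$ the terms $\Sigma_{\pm1}$ still
vanish with $M$, but $\Sigma_0$ does not:
\begin{equation}
\lim_{M\to0}\sigma-\sigma\big|_{M=0}
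=\frac{\pi\alpha G_N\,\delta}{6\beta}\int_{-1}^1
\frac{(1-2\delta)d+2\delta^2}{d^2}\,{\rm d}\cos\vartheta
=\frac{\pi\alpha G_N\,\delta}{6\beta}\bigl(2\delta+\beta^4\Lambda\bigr).
\end{equation}
This is the van Dam--Veltman--Zakharov discontinuity \cite{vDVZ} for our
process. The high-energy form of the surviving helicity-zero amplitude is given
in \cite{GSW}. Near threshold the discontinuity grows as $1/\beta$, whereas the
cross section at $M=0$ vanishes as $\beta$.

\section{Conclusion}

For the tree amplitudes of $\ell^+\ell^-\to N\gamma+\G$ with arbitrary lepton
mass we have shown the following.
\begin{itemize}
\item For any $N$ and any kinematics, the lepton line contains a piece that
cancels each photon exchange term, leaving only $-M^2/(2qk_j)$ times that term.
\item For parallel photons this remainder is the only correction to
factorization, for all $M$ and all graviton polarizations.
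\item For two photon directions the whole amplitude follows from QED
amplitudes, whether the graviton is massive or massless. For three directions
this holds for three of the five states of a massive graviton.
\item For one photon, Eqs.~(\ref{hel})--(\ref{tot}) give all amplitudes and
cross sections in closed form.
\end{itemize}
Our argument does not determine the symmetric traceless part of $V$ on $E$,
which is present once there are three or more photon directions. Whether that
part can also be reduced to QED amplitudes remains open.

\end{document}
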